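# Optimal Leader Election Via Connected Movement With Unoriented Amoebots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study leader election in the amoebot model of programmable matter, where anonymous constant-memory particles sit on a lattice and move by expanding and contracting. The particles start in an arbitrary connected shape and share neither a compass nor a chirality. We give a deterministic algorithm which, under the standard sequential scheduler, elects exactly one leader and halts in $O(D)$ rounds, where $D$ is the diameter of the shape. It works on the triangular lattice and on the three-dimensional face-centered cubic lattice, with holes, tunnels, and cavities allowed. The system stays connected, and every particle ends where it began. For $n$ particles in the plane with an outer boundary of length $L$, the best previous bounds were $O(Ln^2)$ in this setting, and $O(L+D)$ with a common chirality and temporary disconnection. Whether the latter bound could be reached without disconnection was open. We also prove a matching lower bound: on some shapes, every deterministic algorithm needs $\Omega(D)$ rounds and must occupy a node at distance $\Omega(D)$ from the initial shape.

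## 1 Introduction

Programmable matter consists of many identical, very simple components which together change their arrangement. In the *amoebot model* [7], these components are finite automata on a lattice. Algorithms in this model often assume that one particle has been singled out to coordinate the others, or that the particles agree on directions. In this paper, we determine how long it takes to reach such a state from one with no agreement at all.

In the *leader election* problem, particles in identical states occupy an unknown connected shape, and they must halt with exactly one of them marked as leader. Let $n$ be the number of particles, $D$ the diameter of the shape, and $L$ the length of its outer boundary when it is planar. The first algorithms were randomized and assumed a common chirality [8, 6], and the later of the two takes $O(L+D)$ rounds with high probability. Deterministic algorithms were then given for shapes without holes [9], and for shapes with holes if up to six leaders are acceptable [2]. Stationary particles that share one direction can elect a unique leader, but cannot detect termination [5].

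Two earlier algorithms elect a unique leader deterministically on every planar shape and halt, and both use movement. That of Emek, Kutten, Lavi, and Moses [11] needs no common orientation, keeps the system connected, and takes $O(Ln^2)$ rounds. That of Dufoulon, Kutten, and Moses [10] takes $O(L+D)$ rounds, but it assumes a common chirality and lets the system break apart before reassembling it. Those authors attribute their speedup to disconnection, and leave open whether it can be obtained otherwise.

In three dimensions, the constant-memory deterministic algorithms of [12, 3] apply to restricted shapes, which in [3] must be contractible. A recent brief announcement of Warner and Scheideler [16] treats both lattices through their symmetry groups, with holes and crash faults. It outlines a randomized algorithm and a deterministic approach that handles differing orientations by simulation.

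We show that a unique leader can be elected deterministically in $O(D)$ rounds on every connected shape in either lattice, with no common orientation and no disconnection, and that this is optimal. We know of no earlier $O(D)$ bound in this setting for either lattice. The difference can be large: a planar comb has $L=\Theta(n)=\Theta(D^2)$, so the bounds of [11] and [10] become $O(D^6)$ and $O(D^2)$.

Our algorithm holds an election among the constantly many coordinate frames of the lattice. Each frame writes a description of a small part of the shape, and the least descriptions survive. The hard case is a tie, which defines a group of symmetries. Each tied frame then extends an arm of expanded particles toward the nearest center, axis, or mirror of that group. Some of the arms must meet, and the scheduler separates them. The main geometric fact is that the shape always contains enough particles to supply all of the arms at once, without vacating any node.

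Several ingredients come from earlier work. Moving toward a center and letting the scheduler decide between neighbors is an idea of [11]. Movement is used to compare chiralities in [9, 11], and chains of handovers appear in [8]. For simulating several orientations side by side, see [5, 16]. We also need a subroutine that finds an extreme node in a fixed frame. The $O(D\log D)$ bound of [14] for cellular automata is too weak for this purpose, so we prove the version we need. It combines echo with extinction [15] and gradual adoption of a larger label, which is used with identifiers and logarithmic memory in [4].

The result is theoretical, and its constants are large. Like [10, 11], it relies on atomic activations, without which a unique leader cannot always be elected. If the outer boundary is known in advance, [10] also gives a bound linear in the diameter of the shape with its holes filled. That can be smaller than $D$, and we do not improve it.

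Section 2 defines the model and collects some tools. Section 3 states and proves the main theorem under the assumption that neighbors know their relative orientation, and Section 4 removes that assumption. Section 5 gives a consequence for other problems, and Section 6 proves the lower bound.

## 2 Definitions

We first fix the model and then describe the subroutines used throughout the construction.

### 2.1 Definition of the amoebot model

Fix $k\in\{3,4\}$. Let $V=\{x\in\mathbb R^k:\sum_i x_i=0\}$ and $\Lambda=V\cap\mathbb Z^k$. The elements of $\Lambda$ are *nodes*, the vectors $e_i-e_j$ with $i\ne j$ are *directions*, and two nodes are adjacent if they differ by a direction. This is the triangular lattice for $k=3$ and the face-centered cubic lattice for $k=4$.

Put $\|x\|=\frac12\sum_i|x_i|$. Every $x\in V$ is a nonnegative combination of directions of total weight $\|x\|$, with integer weights if $x\in\Lambda$. Hence $\|u-v\|$ is the lattice distance between nodes $u$ and $v$.

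Let $G$ be the group of maps $\pm\pi$, where $\pi$ permutes the coordinates. It has order 12 or 48, and its nonidentity elements have order 2, 3, 4, or 6. We call its elements *frames*.

A *particle* is an anonymous finite automaton. It is either *contracted*, occupying one node, or *expanded*, occupying two adjacent nodes. No node holds two particles. Each particle has a fixed private frame $f$ and gives the label $fe$ to an edge leaving it in direction $e$. On an edge to another particle, it sees that particle's label for the edge and which of that particle's nodes the edge meets.

An adversary activates one particle at a time, and activates each particle infinitely often. An activated particle reads and writes its own memory and those of its neighbors. It may then make one movement:

1. If contracted, it may expand into an empty adjacent node.
2. If expanded, it may contract into either of its nodes.
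3. It may perform a *handover* with a neighbor, in which an expanded particle gives one of its nodes to a contracted particle adjacent to that node. The handover is a *pull* if the expanded particle is the active one.

A *round* is a minimal interval in which every particle is activated. This is the model of [10, 11], with the three-dimensional lattice of [3].

**Definition 1 (Leader election).** A *shape* is a finite connected set $S\subset\Lambda$ with at least two nodes, and $D$ is the diameter of the graph it induces. Initially each node of $S$ is the *home* of one contracted particle. All particles have the same state, and their frames are arbitrary. An algorithm *elects a leader* if, in every execution, all particles halt and exactly one halts as leader.

**Definition 2 (Clearance).** A *point group* with center $z\in V$ is a nontrivial group $\Gamma$ of maps $x\mapsto z+M(x-z)$, with $M\in G$, each of which preserves $\Lambda$. For $\gamma\in\Gamma$ of order 2 or 3, let $c_\gamma(x)$ be the average of the orbit of $x$ under $\gamma$. Define
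$$\varphi_\gamma(x)=\|x-c_\gamma(x)\|,\qquad \varphi(x)=\min_\gamma\varphi_\gamma(x).$$
We call $\varphi(x)$ the *clearance* of $x$. A node $v$ is *critical* if $\|v-\gamma v\|\le1$ for some $\gamma\in\Gamma\setminus\{1\}$.

### 2.2 Amoebot Subroutines and Tools

Until Section 4, we assume that initial neighbors with frames $f$ and $f'$ know their *relative frame* $f'f^{-1}$.

**Node Records.** Our algorithm never vacates a node of $S$, so we can attach data to nodes. Each node of $S$ has a constant-size record, written in the frame of the particle whose home it is. Its occupant runs that record on every activation, and records communicate through one mailbox per edge of $S$.

All our handovers are pulls between particles that were initial neighbors. The active particle first runs its records. It then passes on the record of the node it gives up, together with the relation between that record's frame and the receiver's. Thus every record is run at least once per round, and we may treat the nodes of $S$ as stationary automata.

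**Synchronization.** We run synchronous algorithms on $S$ with the usual synchronizer [1]. A node keeps its last two states and its step number modulo 3, and takes step $t+1$ once each neighbor has taken step $t$ or halted. If all nodes have started by round $\tau$, then step $t$ is complete by round $\tau+t$. We make only a constant number of subroutine calls, and each has its own memory and synchronizer.

**One Copy Per Frame.** A node with frame $f$ refers to $g\in G$ by the name $gf^{-1}$. Neighbors can translate these names using their relative frame. The nodes can therefore run $|G|$ copies of an algorithm at once, so that in copy $g$ every node labels direction $e$ by $ge$. Within copy $g$, the frame $h$ is known as $hg^{-1}$. No copy is distinguished in advance.

**Trees and Spines.** Suppose that a copy has a rooted spanning tree of $S$ of height $O(D)$. In $O(D)$ steps, the root can broadcast a string of length $O(D)$, or collect an echo confirming that all nodes have finished a task. We use such echoes and broadcasts to begin each call only after the previous call has ended in all copies.

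The root can also mark a longest root-to-leaf path, which we call the *spine*. It sends down a synchronous wave, and during the echo each node remembers a child that answers last. The length of the spine is at least the distance in $S$ from the root to any node, and so is at least $D/2$.

**Root Computers.** A stack can be stored along the spine with its top at the root [13]. A push or pop travels down the spine as a wave that shifts each symbol by one cell, and waves started two steps apart do not interfere. A node can hold a constant number of cells, and two stacks make a tape. The root can thus simulate a multitape Turing machine with $O(D)$ space and constant slowdown. In particular, it can keep unary counters, read the directions of its spine, and record and compare strings broadcast by other roots.

**Broadcasting Positions.** Let $\lambda$ be a fixed linear form that is integral on $\Lambda$, and let the root $r$ hold an integer $a$ with $|a|=O(D)$. The root sends $a$ down the tree in signed unary. Across an edge of direction $e$, the value is changed by $\lambda(e)$. This only requires adding or cancelling a bounded number of symbols at the front of the stream, which costs constant delay.

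Within $O(D)$ steps, each node $v$ sees the value $a+\lambda(v-r)$ pass by. Every node can retain that value truncated to a fixed interval, and a root can store all of it. We handle rational values with a fixed denominator by scaling.

The next definition describes the situation in which our algorithm uses movement.

**Definition 3 (Tie).** A *tie* consists of a set $A$ of at least two frames, a point $z\in\frac1{|G|}\Lambda$ in the convex hull of $S$, and for each $g\in A$ a spanning tree of height $O(D)$ with root $q_g$ and spine $Q_g$. Writing $\gamma_{gh}(x)=z+h^{-1}g(x-z)$, we require that:

1. $\Gamma=\{\gamma_{gh}:h\in A\}$ is a point group which does not depend on $g\in A$;
2. $\gamma_{gh}$ maps $Q_g$ onto $Q_h$, node by node from the root;
3. each $q_g$ has the least clearance of any node in $S$.

The shape $S$ itself need not be invariant under $\Gamma$, and we never test whether it is.

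## 3 Leader Election in Two and Three Dimensions

Our main result is Theorem 4. We prove it from a subroutine for finding extreme nodes (Lemma 5), a geometric statement about point groups (Lemma 6), and a procedure that uses this geometry to break ties (Lemma 7).

**Theorem 4.** *On both the triangular and the face-centered cubic lattice, there is a deterministic constant-memory algorithm that elects a leader on every shape $S$ in $O(D)$ rounds. Moreover, (1) the occupied nodes always form a connected set containing $S$, (2) every particle halts contracted at its home, and (3) the particles halt in agreement on a common frame.*

**Lemma 5.** *Fix integers $c,d\ge1$. Let $\kappa:S\to\mathbb Z^d$ be injective, with each coordinate changing by at most $c$ along each edge. Suppose that each node knows these changes on its own edges. Then a finite-state synchronous algorithm halts in $O(D)$ steps with a spanning tree of height $O(D)$, rooted at the node whose key $\kappa$ is lexicographically largest.*

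**Lemma 6.** *Let $\Gamma$ be a point group.*

*(a) The clearance is $\Gamma$-invariant, and $\|x-\gamma x\|\ge\varphi(x)$ for all $x\in V$ and all $\gamma\in\Gamma\setminus\{1\}$.*

*(b) From every node $q$ there is a lattice path $q=r_0,\dots,r_m$, called a* route*, with $m-1<\varphi(q)$. The nodes $r_0,\dots,r_{m-1}$ are not critical and have strictly decreasing clearance, and one of the following holds:*

- *(E1) $r_m$ is critical, and $\varphi(r_m)<\varphi(r_{m-1})$ if $m\ge1$;*
- *(E2) $m\ge1$, $\varphi(r_m)\le\varphi(r_{m-1})=1$, and $r_m$ is adjacent to $\gamma r_{m-1}$ for some $\gamma\ne1$.*

**Lemma 7.** *Suppose that a tie has been marked, every node knows $A$, and each $q_g$ stores $g(q_g-z)$. In $O(D)$ rounds, the nodes can agree on a nonempty proper subset of $A$. The occupied set stays connected and contains $S$ throughout, and all particles end contracted at home.*

We prove the three lemmas in order and combine them in Section 3.4.

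### 3.1 Finding an extreme node

Here we prove Lemma 5. Let $v^*$ be the node with the largest key. All comparisons of vectors are lexicographic. We first describe a process on unbounded labels, and then show that bounded memory suffices to run it.

#### 3.1.1 Label Updates

Node $v$ has a label $X_t(v)\in\mathbb Z^d$ at time $t$, with $X_0(v)=\kappa(v)$. If no neighbor has a larger label, the label of $v$ is unchanged. Otherwise, let $w$ be a neighbor with the largest label, and let $i$ be the first coordinate in which the labels of $v$ and $w$ differ. Set
$$
X_{t+1}(v)_j=\begin{cases}X_t(v)_j & j<i,\\ X_t(v)_i+1 & j=i,\\ \kappa_j(v)-c(t+1) & j>i.\end{cases}
$$

Labels never decrease, and by induction $X_t(v)_j\ge\kappa_j(v)-ct$ always holds. In the update above, we therefore have for $j>i$
$$X_{t+1}(v)_j\le\kappa_j(w)-ct\le X_t(w)_j .$$
Hence $X_{t+1}(v)\le X_t(w)$. It follows that no label ever exceeds $\kappa(v^*)$, and that the label of $v^*$ never changes.

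Suppose that from time $T$ onward all labels agree with $\kappa(v^*)$ in their first $j-1$ coordinates. The *deficit* $\kappa_j(v^*)-X_T(v)_j$ lies between $0$ and $B=c(D+T)$. From then on deficits never increase, and a node whose deficit exceeds that of a neighbor lowers it by one.

By induction on $s$, a node at distance $r$ from $v^*$ has deficit at most $\max(0,B+r-s)$ at time $T+s$. Indeed, it either is already as low as a neighbor at distance $r-1$, or it decreases in the next step. So all labels agree with $\kappa(v^*)$ in $j$ coordinates from time $T+B+D$. Applying this for $j=1,\dots,d$ shows that all labels equal $\kappa(v^*)$ from some time $T^*=O(D)$.

#### 3.1.2 Bounded Memory

We claim that there are constants $B_1,\dots,B_d$ such that, whenever adjacent labels agree in their first $j-1$ coordinates, their $j$th coordinates differ by at most $B_j$. We use induction on $j$, and put $\Delta=B_1+\dots+B_{j-1}$.

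Suppose that neighbors $u$ and $v$ both have the prefix $p$ of length $j-1$ at time $t$. Since labels never decrease, each holds this prefix during a single interval of time. Let these intervals start at $s_u\le s_v\le t$.

During $[s_u,s_v)$, node $u$ has prefix $p$ and node $v$ has a smaller prefix. At each such step, let $i<j$ be the first coordinate in which they differ. Node $v$ increments a coordinate of index at most $i$. An index below $i$ would take its prefix above $p$ permanently, so it increments coordinate $i$. The gap in that coordinate is at most $B_i$, and $i$ never decreases. Hence $s_v-s_u\le\Delta$.

At time $s_u$, the $j$th coordinate of $u$ is $\kappa_j(u)-cs_u$, and it then grows by at most one per step. At time $s_v$, the $j$th coordinate of $v$ is $\kappa_j(v)-cs_v$. Their difference at time $s_v$ is therefore at most
$$B_j=c+(c+1)\Delta .$$
While both nodes keep the prefix $p$, each $j$th coordinate grows by zero or one per step, and a strictly smaller one does grow. The difference thus stays at most $B_j$, which proves the claim.

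Each node stores only $t$ and $X_t(v)-\kappa(v)$ modulo $2B_d+1$. Using the known differences of $\kappa$, it obtains the difference between its label and a neighbor's modulo this number. By the claim, it can compare the two labels coordinate by coordinate, up to their first disagreement. This suffices for the update, because $i$ is the earliest first disagreement with any larger neighbor.

#### 3.1.3 Detecting Termination

A node whose label has never changed is the root of a tree carrying that label. A node whose label changes discards its tree data. After every label update, the nodes take one step of the following process.

1. A node outside all trees joins the tree of a neighbor with the same label, if there is one, and takes that neighbor as its parent.
2. A tree node *reports* once all its neighbors are tree nodes with its label and all its children have reported.
3. A root that reports broadcasts an order to halt.

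Fix a label $x$. At most one node has key $x$, and each node holds $x$ during at most one interval. So the parent pointers ever set with label $x$ form a single tree.

Suppose that its root reports. When any node reported, each of its neighbors had already made its only choice of parent for this label. By induction on depth, every node that has joined the tree has therefore reported. The tree then contains all neighbors of its nodes, so it spans $S$. In particular $v^*$ has held the label $x$, and the root is $v^*$.

Conversely, every node joins the tree of $v^*$ by time $T^*+D$. The depth of a node is at most its joining time, so the reports reach $v^*$ in $O(D)$ further steps. This proves Lemma 5.

### 3.2 Routes toward a center, axis, or mirror

Here we prove Lemma 6. An element $C\in G$ of order 3 cycles three coordinates, and the elements of order 6 are the maps $-C$. Put
$$J=I-\tfrac13(I+C+C^2).$$
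This map subtracts their mean from the three cycled coordinates and sets any fourth coordinate to zero. It sends each direction to a vector of norm $1$ or $2/3$. Hence $\|Jx\|\le\|x\|$ on $V$.

#### 3.2.1 Clearance Bounds Displacement

The clearance is invariant because $\Gamma$ acts by isometries and conjugation preserves orders. For the inequality in part (a), consider the order of $\gamma$.

- For order 2, $\varphi_\gamma(x)=\frac12\|x-\gamma x\|$.
- For order 3, $x-c_\gamma(x)=\frac13\big((x-\gamma x)+(x-\gamma^2x)\big)$, so $\varphi_\gamma(x)\le\frac23\|x-\gamma x\|$.
- For order 4, $\varphi_{\gamma^2}(x)=\frac12\|x-\gamma^2x\|\le\|x-\gamma x\|$.
- For order 6, let the linear part be $-C$ and put $y=x-z$. Since $J(I+C)=-C^2J$,
$$\|x-\gamma x\|=\|(I+C)y\|\ge\|J(I+C)y\|=\|Jy\|=\varphi_{\gamma^2}(x).$$

This proves part (a). We also note that a node $v$ with $\varphi_\gamma(v)<1$ is critical. Both $v$ and $\gamma v$ are at distance less than 1 from $c_\gamma(v)$, so the integer $\|v-\gamma v\|$ is at most 1.

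#### 3.2.2 A Single Step

**Claim 8.** *Let $\gamma\in\Gamma$ have order 2 or 3, and let $v$ be a node with $\varphi_\gamma(v)\ge1$. Then $v$ has a neighbor $w$ for which one of the following holds:*

- *(i) $\varphi_\gamma(w)\le\varphi_\gamma(v)-1$;*
- *(ii) $\varphi_\gamma(w)<1$;*
- *(iii) $\varphi_\gamma(v)=3/2$ and $\varphi_\gamma(w)=1$;*
- *(iv) $\varphi_\gamma(v)=\varphi_\gamma(w)=1$ and $w$ is adjacent to $\gamma v$.*

*Proof.* First let $\gamma$ have order 3. Let $a_1\ge a_2\ge a_3$ be the three cycled coordinates of $J(v-z)$. They sum to zero, so $N=\varphi_\gamma(v)$ is their largest absolute value. We have
$$N/2\le a_1\le N,\qquad |a_2|\le N/2,\qquad -N\le a_3\le-N/2 .$$
Take the step that lowers $a_1$ by one and raises $a_3$ by one. Since $N\ge1$, the new norm is at most $\max(N-1,N/2)$. This gives (i) if $N\ge2$, and (ii) otherwise.

Now let $\gamma$ have order 2, with linear part $M$. Put $u=v-\gamma v\in\Lambda$. Then $Mu=-u$ and $\|u\|=2\varphi_\gamma(v)\ge2$. A step in direction $e$ adds $e-Me$ to $u$. Lowering $\|u\|$ by 2 gives (i), and reaching $\|u\|\le1$ gives (ii).

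Suppose that $M=\pi$, so that $u_{\pi(i)}=-u_i$. If some $u_i\ge2$, the step $e_{\pi(i)}-e_i$ lowers $\|u\|$ by 2. Otherwise, after renaming coordinates, $u=(1,-1,1,-1)$ and $\pi=(12)(34)$. The step $e_4-e_1$ then takes $u$ to zero.

Suppose that $M=-\pi$, so that $\pi^2=1$ and $u_{\pi(i)}=u_i$. Choose $i$ with $u_i$ largest and $j$ with $u_j$ smallest, in each case preferring an index moved by $\pi$. The step $e_j-e_i$ subtracts $e_i+e_{\pi(i)}$ from $u$ and adds $e_j+e_{\pi(j)}$.

The subtraction lowers $\frac12\sum_l|u_l|$ by 1, unless $\pi(i)=i$ and $u_i=1$, in which case it leaves that sum unchanged. The addition behaves symmetrically. So (i) holds unless the largest entry is $1$ or the smallest is $-1$. Up to sign and order, this leaves three cases.

- $u=(1,1,-2)$ or $(1,1,0,-2)$. The addition lowers the norm to at most 1, giving (ii).
- $u=(1,1,1,-3)$. If $\pi\ne1$, it moves an entry equal to 1, and (i) holds. If $\pi=1$, the new vector is $(-1,1,1,-1)$, and (iii) holds.
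- $u=(1,1,-1,-1)$. If $\pi\ne1$, the norm falls by at least 1, and (ii) holds. If $\pi=1$, take $w=v+e_3-e_1$. The norm is unchanged and $\gamma v-w=e_4-e_2$, so (iv) holds. ∎

#### 3.2.3 Building the Route

Start at $q$. While the current node $v$ is not critical, its clearance is at least 1. Choose $\gamma$ with $\varphi_\gamma(v)=\varphi(v)$ and take a step given by Claim 8. Stop on reaching a critical node, or just after a step of type (iv).

A step other than the last ends at a noncritical node. It therefore either lowers the clearance by at least 1, or lowers it from $3/2$ to $1$, and the second possibility occurs at most once. So the process ends. If it takes $m\ge1$ steps, then
$$\varphi(q)\ \ge\ \varphi(r_{m-1})+(m-1)-\tfrac12\ \ge\ m-\tfrac12 .$$
Thus $m-1<\varphi(q)$, which also holds when $m=0$. A last step of type (iv) gives (E2), and otherwise (E1) holds. This proves Lemma 6.

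### 3.3 Breaking a tie

Here we prove Lemma 7. Let $R$ be the common clearance of the nodes $q_g$. For distinct $g,h\in A$, Lemma 6(a) gives $R\le\|q_g-q_h\|$. Hence $R\le D$, and every spine has length at least $R$.

#### 3.3.1 Computing the Routes

Each $q_g$ computes a route from itself, working in the coordinates $g(x-z)$ and resolving all choices by a fixed rule. Every decision in Section 3.2.3 is determined by the signs of finitely many fixed rational affine functions of these coordinates. The root keeps their scaled values in counters, each of which changes by $O(1)$ per step. The computation therefore takes $O(D)$ time and space.

In these coordinates, all frames in $A$ have the same starting point and the same group. Their routes consequently have a common length $m$, and $\gamma_{gh}$ maps the route of $g$ to that of $h$. Write $r_0,\dots,r_m$ for any one of them.

#### 3.3.2 Disjointness of Supplies and Routes

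The *supply* of $g$ consists of the first $m$ nodes $Q_g(0),\dots,Q_g(m-1)$ of its spine. These exist because $m-1<R$.

Different frames have disjoint supplies. Otherwise, after exchanging the two frames if necessary, $Q_g(j)=\gamma Q_g(i)$ for some $\gamma\ne1$ and $0\le i\le j\le m-1$. Lemma 6(a) and the minimality of $R$ would then give
$$R>m-1\ge j-i\ge\|\gamma Q_g(i)-Q_g(i)\|\ge\varphi(Q_g(i))\ge R .$$

We also need three facts about the routes.

- **(R1)** The nodes $\gamma r_i$, for $\gamma\in\Gamma$ and $0\le i<m$, are all distinct. Different indices have different clearances, and a noncritical node is fixed only by the identity.
- **(R2)** No final node $\gamma r_m$ is among those nodes. Under (E1), its clearance is smaller. Under (E2), the only possible coincidence is $r_m=\gamma r_{m-1}$, which would make $r_{m-1}$ critical.
- **(R3)** Every $\gamma r_i$ with $i\ge1$ lies outside $S$, except possibly when $m=1$ and (E2) holds. Apart from that case, its clearance is less than $R$.

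#### 3.3.3 Extending the Arms

Suppose that $m\ge1$. The *arm* of $g$ consists of the particles $P_1,\dots,P_m$ on its supply, where the *head* $P_1$ is at $q_g$. The arm moves along the *track*
$$Q_g(m-1),\ \dots,\ Q_g(0)=r_0,\ r_1,\ \dots,\ r_m .$$
Directions along the track are stored in frame $g$, which every particle of the arm knows, and are handed over with the nodes.

The root sends the $m$ directions of its route down the spine as *instructions*, with the last one flagged. Each particle keeps the first instruction it receives and forwards the others, so $P_i$ holds instruction $i$. The arm then follows two rules.

1. A contracted head executes its instruction by expanding in that direction. If the target is occupied, the head is *blocked* and does not try again.
2. If $P_i$ is expanded and $P_{i+1}$ is contracted, then $P_i$ takes the instruction of $P_{i+1}$ and pulls that particle into its own rear node.

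The arm always covers an initial segment of its track, because $P_m$ never gives up its home. This segment contains the supply, so $S$ stays occupied and the system stays connected. By (R1)–(R3), a head can be blocked only on its last instruction.

Instruction $j$ can leave $P_i$ once it has arrived there and, if $i>1$, instruction $j-1$ has left $P_{i-1}$. An enabled move stays enabled until it is made. By induction, instruction $j$ leaves $P_i$ within $2j-i$ rounds. So within $2m$ rounds the head is *finished*, meaning that it has executed its last instruction or has been blocked. If it was not blocked, it covers both $r_{m-1}$ and $r_m$.

If $m=0$, nothing moves, and the particle at $q_g$ counts as the finished head of $g$.

#### 3.3.4 Deciding the Winners

At its next activation, a finished head *wins* if neither it nor an adjacent particle is marked, and otherwise it *loses*. A winner marks itself and all adjacent particles in the same activation. If one particle is the head of several frames, which requires $m=0$, it decides for them one after another. No finished head moves until all heads have decided.

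The first head to decide wins. To show that some head loses, it suffices to find two finished heads that are the same particle, are adjacent, or are both adjacent to a particle that never moves. There are three cases.

- *Some head is blocked by a particle on a node of $S$.* Name its route $r_0,\dots,r_m$. By (R3), $m=1$ and (E2) holds, so the arms consist only of their heads. By (R2), the particle at $r_1$ is not a head, and so it never moves. It is adjacent to the heads covering $r_0$ and $\gamma r_0$.
- *Some head is blocked at a node outside $S$.* By (R2), that node is occupied by another head at the end of its route. The two heads are adjacent.
- *No head is blocked.* Under (E1), there is $\gamma\ne1$ for which the heads at $r_m$ and $\gamma r_m$ are the same particle or are adjacent. Under (E2), the heads covering $r_m$ and $\gamma r_{m-1}$ are adjacent.

The winning frames therefore form a nonempty proper subset of $A$. Each verdict travels along the arm to $q_g$, which broadcasts it.

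#### 3.3.5 Retracting the Arms

When $q_g$ has heard all $|A|$ verdicts, it sends its head an order to retract. The order passes from $P_1$ to $P_m$ and switches each particle to the reverse rules. An expanded head contracts into its rear node. An expanded $P_{i+1}$ pulls a contracted $P_i$ into its own front node.

Whenever the head is expanded, the arm covers more than $m$ nodes, so the node that the head vacates is outside $S$. Each contraction travels backward along the arm until only contracted particles lie behind it. By the same induction as for the instructions, all particles are contracted after $O(m)$ rounds.

The particles have kept their order, so they are now at home. To detect this, $P_m$ reports when it is contracted, and each earlier $P_i$ reports when it is contracted and $P_{i+1}$ has reported. This proves Lemma 7.

### 3.4 Proof of Leader Election Correctness

We now assemble the algorithm. Each copy $g$ first applies Lemma 5 with the key $\kappa(v)=gv$, and obtains a spanning tree with root $\ell_g$. Define
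$$z=\frac1{|G|}\sum_{g\in G}\ell_g .$$
By broadcasting positions, each $\ell_g$ learns the vectors $g(\ell_g-\ell_h)$, and hence $g(\ell_g-z)$.

The nodes maintain a set $A$ of candidate frames, initially $G$. To *compare* descriptions, each candidate broadcasts a string of length $O(D)$ in a fixed encoding. Each candidate's root records all these strings and announces whether its own is least. While $|A|\ge2$, the nodes run a stage consisting of the following steps.

**Step 1: obtain a group.** The candidates compare the descriptions
$$\big(Ag^{-1},\ g(\ell_g-z)\big).$$
If these are not all equal, only the candidates with the least description remain, and the stage ends.

Otherwise, $H=Ag^{-1}$ is independent of $g\in A$. It contains the identity. For $a\in H$ we have $ag\in A$, and so $H=A(ag)^{-1}=Ha^{-1}$. Thus $H$ is a subgroup and $A=Hg$.

The maps $\gamma_{gh}$, for $h\in A$, have the linear parts $g^{-1}Hg$. They therefore form a group $\Gamma$ which does not depend on $g\in A$. Equality of the descriptions also gives $\gamma_{gh}(\ell_g)=\ell_h$, so these maps preserve $\Lambda$. Hence $\Gamma$ is a point group.

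**Step 2: find nodes of least clearance.** Each candidate $g$ applies Lemma 5 with the key
$$\kappa(v)=\big(-6\varphi(v),\ gv\big).$$
This key is injective. It is integral because $2(v-c_\gamma(v))$ or $3(v-c_\gamma(v))$ belongs to $\Lambda$, according to the order of $\gamma$. We must show that its differences along edges are bounded and can be learned by the nodes.

For $\sigma\in\{\pm1\}^k$, the quantity $\frac12\sigma\cdot(v-c_\gamma(v))$ is a linear form $\lambda_{\gamma,\sigma}$ in $v-z$, and
$$\varphi(v)=\min_\gamma\max_\sigma\lambda_{\gamma,\sigma}(v-z).$$
These forms come from a fixed finite list with rational coefficients. Each has absolute value at most 1 on a direction $e$, since $\frac12\|e-Me\|\le1$ and $\|Je\|\le1$. So $\varphi$ changes by at most 1 along an edge.

For every pair of these forms, $\ell_g$ broadcasts the values $(\lambda-\lambda')(v-z)$, and each node $v$ retains its value truncated to $[-2,2]$. Node $v$ then knows the order of the forms at $v-z$, so it can identify a form $\lambda^*$ whose value is $\varphi(v)$. Now
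$$\varphi(v+e)-\varphi(v)=\min_\gamma\max_\sigma\Big((\lambda_{\gamma,\sigma}-\lambda^*)(v-z)+\lambda_{\gamma,\sigma}(e)\Big).$$
The left side lies in $[-1,1]$, and truncation to that interval commutes with minima and maxima. The stored values determine the truncation of every term on the right. So $v$ can compute the difference.

Let $q_g$ be the root produced by Lemma 5, and let $Q_g$ be its spine. The node $q_g$ learns $g(q_g-z)$ from a broadcast by $\ell_g$. The candidates compare the descriptions
$$\big(g(q_g-z),\ \text{the directions of }Q_g\text{ in frame }g\big).$$
If these are not all equal, only the candidates with the least description remain, and the stage ends.

**Step 3: move.** Otherwise $\gamma_{gh}$ maps $Q_g$ onto $Q_h$ for all $g,h\in A$, so all the conditions of Definition 3 hold. The nodes replace $A$ by the subset given by Lemma 7.

Every stage takes $O(D)$ rounds and replaces $A$ by a nonempty proper subset. After at most $|G|-1\le47$ stages, a single frame $g$ remains. The particle at $\ell_g$ becomes leader and broadcasts an order to adopt $g$ and halt.

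The number of subroutine calls is bounded, and so is the memory. Particles move only within Lemma 7, which gives properties (1) and (2). This proves Theorem 4 when relative frames are known.

## 4 Leader Election With Unknown Relative Frames

Relative frames are given in the model of [3]. In the plane they also follow from a common chirality and the labels of a shared edge. They are not given in [11] or in Section 2.1, but they can be learned quickly.

**Lemma 9.** *In $O(1)$ rounds, every particle can learn its relative frame with each initial neighbor. Every particle covers its home throughout, and ends contracted.*

*Proof.* We use no handovers, and an expanded particle records which of its nodes is its home. Homes are therefore always recognizable.

Each particle has a table with one entry per edge at its home. On its first activation, a particle chooses a color that appears in none of its initial neighbors' tables. It writes this color into each of those tables, under that neighbor's label for their shared edge. A palette of 145 colors suffices. Distinct initial neighbors of any one particle receive distinct colors.

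Let $P$ and $P'$ have adjacent homes $u$ and $v$. The directions from $v$ to $u$ and to the common lattice neighbors of $u$ and $v$ span $V$. For example, if $u-v=e_1-e_2$, they include $e_1-e_j$ for every $j\ge2$. Particle $P$ knows these directions in its own frame, and it sees the label that $P'$ gives to $u-v$. It remains to learn the label that $P'$ gives to $w-v$ for each common neighbor $w$.

If $w$ is a home, $P$ waits for the particle there to choose a color, and looks up that color in the table of $P'$. If $w$ is not a home, $P$ waits until $w$ is empty and expands into it. At its next activation, $P$ reads the required label on the edge between $w$ and $v$, and contracts back.

Each particle expands a bounded number of times and always contracts at its next activation. At most 12 particles can enter a given node. So a node that is not a home is occupied during only $O(1)$ rounds, and all waiting takes $O(1)$ rounds. ∎

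A particle starts the algorithm of Section 3 after finishing this procedure, and keeps its table readable. The first call to Lemma 5 cannot end until every particle has started it, so no arm moves while the procedure is still running anywhere. This completes the proof of Theorem 4.

## 5 Beyond Leader Election

Since the algorithm restores the shape and leaves a common frame, it can precede any algorithm that needs these forms of agreement.

**Corollary 10.** *Suppose that an algorithm $\mathcal A$ solves a task in $T$ rounds under the sequential scheduler, starting from a contracted connected configuration with an arbitrary leader and a common frame. Then the task can be solved in $T+O(D)$ rounds with neither assumption, using constant additional memory.*

*Proof.* Run the algorithm of Theorem 4, and use a final echo to confirm that every particle is initialized for $\mathcal A$. The leader then floods a start signal. A particle takes a step of $\mathcal A$ only when it and all its current neighbors have forwarded that signal.

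A particle that has not forwarded the signal cannot move or be moved, so the flood ends within $D+1$ rounds. Omitting the activations at which particles wait leaves a legal schedule for $\mathcal A$. Once the flood has ended, no particle waits. ∎

In particular, agreement on a compass and a chirality takes $O(D)$ rounds on every shape in both lattices.

## 6 Impossibility of Leader Election Without Long-Range Movement

It is known that symmetry can prevent stationary particles from electing a unique leader [2, 10]. We give a quantitative form of that argument. It shows that both the running time of our algorithm and the length of its arms are optimal in the worst case, up to constant factors.

**Theorem 11.** *For every integer $R\ge8$ and in either lattice, there are a shape $S$ of diameter $3R$, an assignment of frames with a common chirality, and a schedule with the following property. Every deterministic algorithm that elects a leader takes at least $R-7$ rounds and occupies a node at distance greater than $R-7$ from $S$. This holds even with unbounded memory and disconnection.*

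*Proof.* Let $S$ consist of the nodes $x$ with $\|x\|=R$, and with $x_4=0$ if $k=4$. This is a hexagonal cycle of $6R$ nodes. Let $C$ cycle the first three coordinates, and let $\varphi$ be the clearance for the group generated by $C$, with center $0$. Then $\varphi=R$ on $S$, and $\varphi$ changes by at most 1 along an edge.

Group the particles into triples according to the $C$-orbits of their homes. If the particle at $x$ has frame $f$, give the particle at $Cx$ the frame $fC^{-1}$. Since $C$ is a rotation, all frames can be chosen with the same chirality. In each round, activate every particle exactly once, with the members of each triple consecutive.

Suppose that the configuration is $C$-invariant before a triple is activated, and that all occupied nodes have clearance at least 7. The activation of a particle covering $x$ involves only nodes within distance 3 of $x$. By Lemma 6(a), the nodes $x$, $Cx$, and $C^2x$ are at pairwise distance at least 7. The three activations are thus independent images of one another, and the configuration is again invariant afterward.

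In such a configuration, the number of leaders is divisible by 3. If the algorithm halts in the middle of a triple, the remaining activations change nothing, so the same conclusion holds. A correct algorithm must therefore at some time occupy a node of clearance less than 7. That node is at distance greater than $R-7$ from $S$.

It remains to bound how fast the occupied set can spread. Let $U$ be this set at the start of a round. A particle that has not yet been activated in the round can gain a node only by being pulled. That node comes from the particle being activated, which until then had not been activated either. By induction, every particle stays inside $U$ until its own activation.

Every node newly occupied during the round is therefore adjacent to $U$. The greatest distance of an occupied node from $S$ thus grows by at most one per round, and at least $R-7$ rounds are needed. ∎

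## References

[1] B. Awerbuch. Complexity of network synchronization. *Journal of the ACM* 32(4), 1985.

[2] R. A. Bazzi and J. L. Briones. Stationary and deterministic leader election in self-organizing particle systems. *SSS*, 2019.

[3] J. L. Briones, T. Chhabra, J. J. Daymude, and A. W. Richa. Asynchronous deterministic leader election in three-dimensional programmable matter. arXiv:2205.15412, 2022.

[4] A. Casteigts, Y. Métivier, J. M. Robson, and A. Zemmari. Deterministic leader election takes Θ(D + log n) bit rounds. arXiv:1605.01903, 2016.

[5] J. Chalopin, S. Das, and M. Kokkou. Deterministic leader election for stationary programmable matter with common direction. arXiv:2402.10582, 2024.

[6] J. J. Daymude, R. Gmyr, A. W. Richa, C. Scheideler, and T. Strothmann. Improved leader election for self-organizing programmable matter. arXiv:1701.03616, 2017.

[7] Z. Derakhshandeh, S. Dolev, R. Gmyr, A. W. Richa, C. Scheideler, and T. Strothmann. Brief announcement: Amoebot, a new model for programmable matter. *SPAA*, 2014.

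[8] Z. Derakhshandeh, R. Gmyr, T. Strothmann, R. A. Bazzi, A. W. Richa, and C. Scheideler. Leader election and shape formation with self-organizing programmable matter. *DNA 21*, 2015.

[9] G. A. Di Luna, P. Flocchini, N. Santoro, G. Viglietta, and Y. Yamauchi. Shape formation by programmable particles. *Distributed Computing* 33, 2020.

[10] F. Dufoulon, S. Kutten, and W. K. Moses Jr. Efficient deterministic leader election for programmable matter. *PODC*, 2021. arXiv:2106.01108.

[11] Y. Emek, S. Kutten, R. Lavi, and W. K. Moses Jr. Deterministic leader election in programmable matter. *ICALP*, 2019. arXiv:1905.00580.

[12] N. Gastineau, W. Abdou, N. Mbarek, and O. Togni. Leader election and local identifiers for 3D programmable matter. arXiv:2010.09286, 2020.

[13] L. J. Guibas and F. M. Liang. Systolic stacks, queues, and counters. *MIT Conference on Advanced Research in VLSI*, 1982.

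[14] M. Stratmann and T. Worsch. Leader election in d-dimensional CA in time diam log(diam). *Future Generation Computer Systems* 18(7), 2002.

[15] G. Tel. *Introduction to Distributed Algorithms*, second edition. Cambridge University Press, 2000.

[16] D. Warner and C. Scheideler. Brief announcement: Fault-tolerant 3D leader election in the amoebot model. *SAND*, LIPIcs 373, article 25, 2026.
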